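\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Optimal Local Routing Between Visible Vertices\\ in the Presence of Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set of points in the plane together with non-crossing segments between them, called constraints. Bose, Fagerberg, van Renssen, and Verdonschot proved that competitive local routing is possible in this setting: between any two vertices of the constrained half-$\Theta_6$-graph that see each other, their algorithm travels at most 18 times the Euclidean distance, using constant memory. We determine the optimal constant. We first show that no deterministic $k$-local algorithm has routing ratio below $11/\sqrt3\approx6.35$, for any fixed $k$ and any amount of memory. We then give a 1-local algorithm with ratio $11/\sqrt3$ that uses no memory. When constant memory is allowed, we also find the exact optimal ratio for every direction in a negative cone of the source. Without constraints the optimal ratio is $5/\sqrt3$, so constraints make routing strictly harder even when none of them separates the source from the destination.
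\end{abstract}

\section{Introduction}
A message in a geometric network is routed \emph{locally} if every vertex chooses the next edge from its own neighborhood and the positions of the source $s$ and the destination $t$. The usual measure of such an algorithm is its \emph{routing ratio}: the worst-case ratio between the distance traveled and the length of the Euclidean shortest path.

We study networks whose edges must avoid obstacles. The input is a set $P$ of vertices and a set $S$ of non-crossing segments between them, the \emph{constraints}. Two vertices are \emph{visible} to each other if the segment joining them properly crosses no constraint. The constrained half-$\Theta_6$-graph generalizes the graph of Bonichon et al.~\cite{BGHI} to this setting. It is a plane 2-spanner of the visibility graph~\cite{Spanner}, and the constrained $\Theta_6$-graph is the union of two such graphs.

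Routing on the half-$\Theta_6$-graph splits into a \emph{positive} and a \emph{negative} case, according to the cone of $s$ that contains $t$. Without constraints, the optimal ratios in the two cases are $2$ and $5/\sqrt3$~\cite{Unconstrained}. With constraints, Bose, Fagerberg, van Renssen, and Verdonschot~\cite{Source} proved a lower bound of $\Omega(\sqrt{|P|})$ for arbitrary pairs in the constrained $\Theta_6$-graph, and constant upper bounds for visible pairs. Their positive routing algorithm has ratio 2. It also yields ratio 2 on the constrained $\Theta_6$-graph, which is best possible already without constraints~\cite{Tight}. Their negative routing algorithm uses constant memory and has ratio between $2\sqrt{39}\approx12.49$ and $18$. Later work of Bose, Korman, van Renssen, and Verdonschot~\cite{NonVisible,Visibility} treats pairs that do not see each other. For visible pairs, as far as we know, the best bounds on the optimal ratio have remained $5/\sqrt3$ and $18$.

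In this paper we close this gap. The optimal ratio is $11/\sqrt3$. The lower bound holds for all deterministic $k$-local algorithms with unlimited memory (Theorem~\ref{thm:lower}), and it is attained by a 1-local algorithm without memory (Theorem~\ref{thm:memoryless}). With constant memory we match the lower bound for each direction of $st$ separately (Theorem~\ref{thm:exact}). The optimal ratio is $11/\sqrt3$ on the bisector of a negative cone and tends to $4$ at its boundary.

Like Chew~\cite{Chew}, we walk along the faces crossed by $st$. The connection with searching on a line~\cite{BCR,BN} was made in~\cite{Source}, where the factor 9 for that problem multiplies the factor 2 for positive routing. Our rule for changing sides is closer to the traversal of layered graphs of width two~\cite{PY}. The gain comes from charging the search only to the sideways part of the motion, and from weighting the two sides of $st$ by the progress they certify.

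\section{Preliminaries}
The rays from a vertex at multiples of $\pi/3$ with the $x$-axis bound six \emph{cones}. We call them the upper, upper-left, lower-left, lower, lower-right, and upper-right cone. The upper, lower-left, and lower-right cones are \emph{positive}, and the other three are \emph{negative}. The constraints incident to a vertex divide its cones into closed \emph{subcones}. In the \emph{constrained half-$\Theta_6$-graph} $H$, each vertex has an undirected edge to the closest visible vertex in each of its positive subcones, where distance is measured along the bisector of the whole cone. The graph $H$ is plane and connected~\cite{Spanner}. A constraint need not be an edge of $H$. As usual, no three vertices are collinear and no two lie on a line parallel to a cone boundary.

A \emph{$k$-local} algorithm chooses the next edge from $s$, $t$, the vertices within $k$ edges of the current vertex, and a memory carried by the message. One unit of memory holds a point or $O(\log|P|)$ bits. As in~\cite{Source}, the current vertex also knows its incident constraints. Our lower bound allows the algorithm to know the edges and constraints incident to all vertices within $k$ edges.

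From now on $s$ sees $t$, and $t$ lies in a negative cone of $s$. By symmetry we take this to be the lower cone. Let $e_1$ and $e_2$ be the unit vectors along its left and right boundary, and write
\[ t=s+\sigma(\lambda e_1+\mu e_2),\qquad \lambda,\mu>0,\quad \lambda+\mu=1 . \]
Then $|st|=\sigma\sqrt{1-\lambda\mu}$. A point $s+ae_1+be_2$ has coordinates $\alpha=a/\lambda$ and $\beta=b/\mu$, and \emph{depth}
\[ d=a+b=\lambda\alpha+\mu\beta . \]
On the line $st$ we have $\alpha=d=\beta$. To its left $\alpha>d>\beta$, and to its right $\beta>d>\alpha$. Moving into the lower cone increases $\alpha$ and $\beta$. Moving into the lower-left cone increases $d$ and decreases $\beta$, and distance in this cone is measured by $\alpha$. The \emph{mirror image} of a statement exchanges left and right, $\alpha$ and $\beta$, and $\lambda$ and $\mu$.

The \emph{canonical triangle} of two vertices is the smallest set $\{\alpha\le A,\ \beta\le B,\ d\ge D\}$ containing both. One of the two is a corner of this triangle, called its \emph{apex}, and has the other in a positive cone.

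The optimal ratio is expressed through one constant. There are unique $w,w'>0$ with $w+w'=1$ and
\begin{equation}\label{eq:C}
 \lambda\Bigl(1+\frac2{w^2}\Bigr)=\mu\Bigl(1+\frac2{w'^2}\Bigr)=:C,
\end{equation}
since the left side decreases from infinity and the right side increases to infinity as $w$ goes from 0 to 1. We show that the optimal ratio in the direction of $st$ is
\[ R(\lambda)=\frac{C+1}{\sqrt{1-\lambda\mu}} . \]
For $\lambda=1/2$ we get $C=9/2$ and $R=11/\sqrt3$. As $\lambda$ tends to 0 or 1, $R$ tends to 4.

\section{Lower Bound on Negative Routing}
We force the algorithm to solve a long sequence of search problems on a line. The constraints hide each problem from the previous ones.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $0<\lambda<1$. No deterministic $k$-local algorithm, whatever its memory, has routing ratio less than $R(\lambda)$ on the visible pairs of constrained half-$\Theta_6$-graphs with direction $\lambda$. In particular, none has ratio less than $11/\sqrt3$ on all visible pairs.
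\end{theorem}
\begin{proof}
Fix a small $\eta>0$, and fix $s$ and $t$ with $\sigma$ large. We place the other vertices while the algorithm runs, and insert $t$ into the graph last. Constants in $O(\cdot)$ depend only on $k$, $\lambda$, and $\eta$. Let $\epsilon>0$ be very small. By \emph{negligible} we mean much smaller than $\epsilon$. Negligible perturbations ensure general position.

\smallskip\noindent\textbf{Levels.}
A \emph{level} is a sequence of vertices $v_1,\dots,v_n$, alternately left and right of $st$, each negligibly lower than the previous one. The \emph{offset} of a vertex is its horizontal distance from $st$. The offsets of $v_1$ and $v_2$ are $\epsilon$. The offset of $v_{j+2}$ exceeds that of $v_j$ by an \emph{increment}, which is either $\epsilon$ or $1$.

One constraint runs from $v_1$ to the left and one from $v_2$ to the right, both rising negligibly. They form the \emph{ceiling} of the level, and $st$ passes through the \emph{gap} between $v_1$ and $v_2$. All these constraints are longer than $2(C+1)\sigma$, and each is shorter by at least $2\sigma$ than the one above it. Just below the far end of each constraint we place a \emph{tail} of $k+1$ vertices, all higher than $v_1$. Each tail vertex is slightly closer to $st$, and negligibly lower, than the one before.

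The closest vertices in the lower-left and lower-right cones of $v_j$ are $v_{j+1}$ and $v_{j+2}$, for $j\le n-2$. Each far end forms a path with its tail. The ceiling blocks the upper cones of the tail vertices and of all $v_j$ with $j\ge3$.

The first level lies at depth 1. To \emph{close a level on the right}, we make its last vertex lie on the right, appending one with increment $\epsilon$ if necessary. Let $y$ be the offset of this vertex. The \emph{exit} is the point of $st$ that is deeper than the level by $h=y/\mu+1$, and the gap of the next level is placed there. Closing on the left is the mirror image, with $h=y/\lambda+1$.

The \emph{frontier} consists of the last two vertices of the current level and the last vertex of each of its tails. We claim that later insertions change the existing graph only at the frontier. This is clear when we extend a level, so suppose that we close it on the right.
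\begin{itemize}
\item The new gap has larger $\beta$ than every vertex of the level, and lies in the lower cone of each of its right vertices. Hence both gap vertices have $v_n$ as the closest vertex in their upper cone.
\item Seen from a left vertex, the gap lies in the lower cone, or in the lower-right cone and farther than $v_n$. So no earlier vertex selects a gap vertex, or any vertex seen through the gap.
\item The new ceiling hides all other later vertices except its own far ends. These have blocked upper cones, and are selected only by frontier vertices.
\end{itemize}
The same holds if we insert $t$ in place of the next level, at the exit or below it. This proves the claim.

\smallskip\noindent\textbf{The adversary.}
A new level has $2k+2$ vertices, with all increments equal to $\epsilon$. The message makes a \emph{gain} when it reaches a vertex $v_j$ of the current level whose index is larger than any it has visited there. We then extend the level to $j+2k+2$ vertices, using increment 1 on the side of the message and $\epsilon$ on the other side. Thus the frontier is always more than $k$ edges from the visited vertices, and everything the algorithm has seen stays valid.

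After each gain we test both sides. We close the level on a side if the distance traveled since entering the level, plus the Euclidean distance from the message to the corresponding exit, is at least $(C+1-\eta)h$. If the message is ever about to exceed $(C+1)\sigma$ in total, for instance by moving to a far end, we stop adapting and complete the graph. So we may assume that it keeps making gains and passes through every gap.

\smallskip\noindent\textbf{Every level is closed after $O(1)$ gains.}
Group the gains of a level into maximal \emph{runs} on the same side. Let $x_i$ be the offset of the message at the end of run $i$, and let $L_i=x_1+\dots+x_i$. While the level stays open, the test on the opposite side bounds the offsets in run $1$ by $O(1)$, and those in run $i+1$ by $O(x_i+1)$. Every gain creates an increment 1, so it suffices to bound the number of runs.

Suppose that run $i$ is on the right, and consider the first gain of run $i+2$. The offset of the message and the largest offset on the right are both $x_i+O(1)$. The message has traveled at least $2L_{i+1}+x_i-O(1)$, and its distance to the right exit is at least $x_i/\mu-O(1)$. If the level stays open, then by~\eqref{eq:C}
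\[ 2L_{i+1}\le\Bigl(\frac{C-\eta}{\mu}-1\Bigr)x_i+O(1)=\Bigl(\frac2{w'^2}-\frac\eta\mu\Bigr)x_i+O(1). \]
For a run on the left the same holds with $w$ and $\lambda$. After $O(1)$ runs, $L_i$ is large enough to absorb the additive constants. From then on, for some constant $\zeta>0$, the quantity $\sqrt{x_i/L_{i+1}}$ is at least $(1+\zeta)w'$ on the right and at least $(1+\zeta)w$ on the left.

Put $\rho_i=L_{i-1}/L_i\in(0,1)$, so that $x_i/L_{i+1}=\rho_{i+1}(1-\rho_i)$. We add two consecutive bounds and apply the Cauchy--Schwarz inequality:
\[ 1+\zeta\le\sqrt{\rho_{i+1}(1-\rho_i)}+\sqrt{(1-\rho_{i+1})\rho_{i+2}}\le\sqrt{1-\rho_i+\rho_{i+2}} . \]
Hence $\rho_{i+2}\ge\rho_i+2\zeta$, which can happen only $O(1)$ times.

\smallskip
It follows that $1\le h=O(1)$ for every level, and that the increments $\epsilon$ of a level sum to less than 1 if $\epsilon$ is small enough. We open new levels as long as there is room for one above $t$, and then insert $t$. The values of $h$ sum to $\sigma-O(1)$. Every level that is followed by another costs the message at least $(C+1-\eta)h-2\epsilon$. The theorem follows by taking $\sigma$ large and $\eta,\epsilon$ small.
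\end{proof}

\section{Routing on the Constrained Half-$\Theta_6$-Graph}
We first describe the faces that $st$ passes through. We then give an algorithm with constant memory that is optimal in every direction, and finally show how to do without the memory.

\subsection{The Faces Along $st$}
Let $G=H\cup S$. This graph is plane and connected, and every vertex knows its edges in $G$.

For the analysis we add three distant vertices, in the directions of the bisectors of the negative cones, and join them by constraints. All faces meeting $st$ are then bounded. The edges between old vertices do not change, and each new vertex has one edge to $P$, which lies outside the convex hull of $P$. The algorithms need not know these edges. They do not cross $st$ or bound a triangle that meets it, and the only one that goes down from $P$ starts at the lowest vertex of $P$.

A \emph{corner} is the sector between two consecutive edges of $G$ at a vertex. It is \emph{open} if it contains a whole positive cone.

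\begin{lemma}\label{lem:corner}
Suppose that $u$ sees $v$ in a positive cone and that $uv$ lies in a corner at $u$, possibly on its boundary. Then some side $uv'$ of this corner is an edge of $H$, with $v'$ in the canonical triangle of $u$ and $v$ and with the sector between $uv$ and $uv'$ inside the corner.
\end{lemma}
\begin{proof}
Intersect the corner with the cone, and take the part that contains $uv$. It lies in a single subcone. Let $v'$ be the closest visible vertex in that subcone. Every edge of $G$ in a positive cone of $u$ is a constraint or was selected by $u$. Hence no edge other than $uv'$ lies in the interior of the subcone, and $uv'$ bounds the corner.
\end{proof}

An \emph{upward mountain} is a face bounded by a constraint, its \emph{base}, and by a path of $H$ below the base, its \emph{chain}. Along the chain, from left to right, $\alpha$ decreases and $\beta$ increases. The corner at each interior vertex of the chain contains the upper cone. Rotating by multiples of $2\pi/3$ gives two more kinds of mountain. In a \emph{left mountain}, these corners contain the lower-left cone, and $\beta$ and $d$ increase together along the chain. A \emph{right mountain} is the mirror image. A similar path along a constraint appears in the obstacle avoidance phase of~\cite{Visibility}.

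\begin{lemma}\label{lem:faces}
Every bounded face of $G$ is either a mountain or a triangle of $H$. In the second case, the highest vertex, the vertex with largest $\alpha$, and the vertex with largest $\beta$ are distinct and appear in this order counterclockwise.
\end{lemma}
\begin{proof}
Let $F$ be the face. We consider two cases.

\textbf{Case (a): $F$ has no open corner.} A sector of angle at least $\pi$ contains a positive cone, so $F$ is a convex polygon. The canonical triangle of a side of $F$ contains no third vertex of $F$, since that side would cross a positive cone of the vertex from boundary to boundary and make its corner open. By Lemma~\ref{lem:corner}, every side is therefore in $H$, and the canonical triangle of every diagonal does contain a third vertex of $F$.

Take a side $uv$. By symmetry, $v$ lies in the upper cone of $u$ and $F$ lies to the right of $uv$. The corners at $u$ and $v$ do not contain the lower-right cone, so $F\subseteq\{\alpha\le\alpha(u),\ d\ge d(v)\}$. Among the other vertices of $F$, let $z$ have the smallest $\beta$. It lies outside the canonical triangle of $u$ and $v$, so $\beta(z)>\beta(u)>\beta(v)$. The triangle $\{\alpha\le\alpha(u),\ \beta\le\beta(z),\ d\ge d(v)\}$ has one of $u,v,z$ on each side and contains no other vertex of $F$. Hence neither $uz$ nor $vz$ is a diagonal, and $F$ is the triangle $vuz$.

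\textbf{Case (b): $F$ has an open corner at $u$.} By symmetry it contains the upper cone. Then $u$ sees no vertex in this cone, so the cone is cut off by a single edge $Q$ of $F$. For $\tau\ge\beta(u)$, let $F_\tau$ be the component of $F\cap\{\alpha<\alpha(u),\ \beta<\tau\}$ at this corner. Increase $\tau$ until a second vertex $v$ appears on the boundary of $F_\tau$. Then $F_\tau$ is convex, so $u$ sees $v$.

Apply Lemma~\ref{lem:corner} at the apex of the canonical triangle of $u$ and $v$. That triangle lies in $\{\alpha\le\alpha(u),\ \beta\le\tau\}$, so the resulting edge lies entirely on the boundary of $F_\tau$. It must be $uv$. Any other edge bounding $F_\tau$ joins the lines $\alpha=\alpha(u)$ and $\beta=\tau$, so $Q$ is the only one. Hence either $v$ is the right endpoint of $Q$, or $Q$ cuts off the upper cone of $v$ and we can repeat the argument from $v$.

Doing the same to the left gives a chain in $H$ that bounds $F$ together with $Q$. Its interior vertices lie in the canonical triangle of the endpoints of $Q$. If $Q$ were not a constraint, the apex of this triangle would see a closer vertex in the subcone containing $Q$, namely its neighbor on the chain. So $Q$ is a constraint.
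\end{proof}

A \emph{crossing edge} is an edge that properly crosses $st$. It is not a constraint, so it belongs to $H$. We write it as $pq$, with $p$ left and $q$ right of $st$, and we order the crossing edges from $s$ to $t$.

\begin{lemma}\label{lem:next}
Let $pq$ be a crossing edge with $q$ higher than $p$. The face that $st$ enters through $pq$ is one of the following.
\begin{enumerate}
\item[(i)] A triangle $pqz$ with $d(z)>d(q)$, $\alpha(z)<\alpha(p)$, and $\beta(z)>\max\{\beta(p),\beta(q)\}$.
\item[(ii)] A right mountain. Its chain descends from $p$ and stays left of $st$ until it reaches $t$ or crosses $st$. In the latter case it does so along the next crossing edge.
\end{enumerate}
Case (i) occurs if and only if there is a downward edge of $G$ at $q$ counterclockwise from $qp$, and the first such edge $qz$ has $\alpha(z)<\alpha(p)$. The mirror image holds when $p$ is higher than $q$.
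\end{lemma}
\begin{proof}
We have $\alpha(p)>d(p)>d(q)>\alpha(q)$, and the face lies on the left-hand side as we walk from $q$ to $p$. So $qp$ is a counterclockwise side along which $\alpha$ and $d$ increase. In a triangle, the only such side leads from the highest vertex to the one with largest $\alpha$. This gives (i).

A chain edge has this property only in a right mountain. The segment $st$ cannot cross the base, and $\alpha$ increases along both $st$ and the chain. So $st$ next meets the chain beyond $p$, which gives (ii). In this case either the corner at $q$ contains the lower-right cone and there is no further downward edge, or $q$ is the upper endpoint of the base $qz$ and $\alpha(z)>\alpha(p)$.
\end{proof}

The lower endpoint $p$ can also tell the two cases apart: $\alpha$ decreases along the next edge of the face in (i) and increases in (ii). Chains can be followed locally. In a left mountain the next chain edge is the first edge counterclockwise from the lower-left cone, and symmetrically in a right mountain.

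\medskip\noindent\textbf{The First Step}\\
Both algorithms start in the same way. If $st\in H$, we follow it. Otherwise, among the downward edges of $G$ at $s$, let $sp$ and $sq$ be the nearest ones clockwise and counterclockwise from $st$. If $st$ is a constraint we take $p=t$. If only one of the two exists, we follow it. If both exist, we move to $q$ when $\beta(q)\le\alpha(p)$, and to $p$ otherwise.

Consider the face at $s$ that contains the start of $st$, or the face to the right of $st$ if $st$ is a constraint. If it is a triangle as in Lemma~\ref{lem:faces}, then $s$ is its highest vertex and $pq$ is the first crossing edge. It cannot be an upward mountain, whose corners miss the lower cone. If it is a left mountain, then $sq$ is a chain edge, and either $p$ does not exist or $sp$ is the base and $\beta(q)<\beta(p)\le\alpha(p)$. Either way we follow the chain, which continues as in Lemma~\ref{lem:next}. A right mountain is symmetric.

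\subsection{Negative Routing with Constant Memory}
Define
\[ m=\frac{2\lambda}{w},\qquad m'=\frac{2\mu}{w'},\qquad \kappa=\frac{\lambda w'}{\mu w^2},\qquad \gamma=\mu+\frac1{\kappa-1}. \]
The mirror image exchanges $w$ and $w'$, and hence $m$ and $m'$. We use the following properties:
\begin{equation}\label{eq:par}
 m+2\mu\kappa=m'\kappa=C-\lambda,\qquad \kappa>1,\qquad \gamma\ge2\mu .
\end{equation}
The three expressions in the first property all equal $2\lambda/w^2$. By~\eqref{eq:C}, $\lambda=Cw^2/(w^2+2)$ and $\mu=Cw'^2/(w'^2+2)$. So $\kappa=(w'+2/w')/(w^2+2)$, where the numerator is larger than 3 and the denominator smaller. The last property says $\mu\kappa-\lambda\le2\mu$, that is,
\[ \frac{w'-w^2}{w^2+2}\le\frac{2w'^2}{w'^2+2}. \]
Since $w'-w^2=3w'-1-w'^2\le\frac54w'^2$, the left side is at most $\frac58w'^2$, while the right side is at least $\frac23w'^2$.

\medskip\noindent\textbf{Routing Algorithm with Constant Memory}\\
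After the first step, the message either follows a chain or sits at an endpoint of a crossing edge $pq$, which it remembers. We describe the rule when it is at $q$. The rule at $p$ is the mirror image. Let $D=\max\{d(p),d(q)\}$. If the next face is a triangle $pqz$ with $z=t$, we move to $t$. Otherwise there are five cases, and in the first four the next face is a triangle $pqz$.
\begin{enumerate}
\item[(a)] $p$ is higher than $q$ and $z$ is left of $st$. Stay at $q$, with crossing edge $zq$.
\item[(b)] $q$ is higher than $p$ and $z$ is left of $st$. Stay at $q$, with crossing edge $zq$.
\item[(c)] $p$ is higher than $q$ and $z$ is right of $st$. Move to $z$, with crossing edge $pz$.
\item[(d)] $q$ is higher than $p$ and $z$ is right of $st$. Let $X=\alpha(p)-D$ and $Y=\beta(z)-D$. Move to $z$ if $Y\le\kappa X$, and to $p$ otherwise. The crossing edge becomes $pz$.
\item[(e)] The next face is a mountain. Move to the lower of $p$ and $q$, if not already there. Follow the chain down to $t$ or to the higher endpoint of the next crossing edge.
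\end{enumerate}
Every case advances by one face along $st$ and uses only edges of $H$, so the message reaches $t$.

\begin{theorem}\label{thm:exact}
There is a deterministic 1-local $O(1)$-memory algorithm on the constrained half-$\Theta_6$-graph that travels at most $R(\lambda)\cdot|st|$ whenever $s$ sees $t$ in a negative cone.
\end{theorem}
\begin{proof}
A move from $u$ to $v$ has length $\sqrt{(\Delta a)^2+\Delta a\,\Delta b+(\Delta b)^2}$. This is at most $\Delta d+r(u,v)$, where the \emph{excess} of the move is
\[ r(u,v)=\max\{|\Delta a|,|\Delta b|,|\Delta d|\}-\Delta d . \]
The excess satisfies the triangle inequality and vanishes if $v$ lies in the lower cone of $u$. Writing $x^+=\max\{x,0\}$, we also have
\begin{equation}\label{eq:r}
 r(u,v)=|\Delta b|+(-\Delta d)^+\ \text{ if }\Delta b<0<\Delta a,\qquad r(u,v)\le\mu\,\Delta\beta\ \text{ if }\Delta d,\Delta\beta>0,
\end{equation}
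and the mirror images of these. Let $E$ be the total excess of the moves so far. The depth changes sum to $\sigma$, so it suffices to show that $E\le C\sigma$ at $t$.

\begin{quote}
\textbf{Invariant.} When the message is at the right endpoint $q$ of the crossing edge $pq$,
\begin{align}
 E&\le C\beta(q),\tag{I1}\\
 E&\le CD+m(\alpha(p)-D)+\mu(\beta(q)-D),\tag{I2}\\
 E&\le C\alpha(p)-\gamma(\beta(q)-\alpha(p)).\tag{I3}
\end{align}
At a left endpoint the mirror image holds. On a chain only (I1), or its mirror image, is required.
\end{quote}
By~\eqref{eq:par}, $C-m-\mu>0$. So the right side of (I2) is a combination of $D$, $\alpha(p)$, and $\beta(q)$ with positive coefficients that sum to $C$. We use two consequences of the invariant.

\emph{Restart: if $d(p)>\beta(q)$, then (I1) implies (I2) and (I3).} Indeed, $D$ and $\alpha(p)$ then both exceed $\beta(q)$.

\emph{Crossing: if $q$ is higher than $p$, then $E+r(q,p)\le C\alpha(p)$.} Here $D=d(p)$. Let $X=\alpha(p)-D>0$ and $Y_q=\beta(q)-D$. Since $\mu(D-\beta(p))=\lambda X$, we have $r(q,p)=(\mu Y_q+\lambda X)^+$. If $Y_q\le\kappa X$, then (I2) and~\eqref{eq:par} give
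\[ E+r(q,p)\le CD+(m+2\mu\kappa+\lambda)X=C\alpha(p). \]
Otherwise $r(q,p)=\mu(Y_q-X)+X\le\gamma(Y_q-X)$, and the claim follows from (I3).

If the first step goes to $q$, then $E\le\mu\beta(q)$, which gives (I1). When the first face is a triangle, this also gives (I2), and (I3) follows from $\beta(q)\le\alpha(p)$. We now check the five cases.

\textbf{Case (a):} Here $\alpha(z)>\alpha(p)$ and $D$ does not decrease, so none of the three bounds decreases.

\textbf{Case (b):} Here $d(z)>\beta(z)>\beta(q)$, so the restart applies.

\textbf{Case (c):} Here $\alpha(p),\alpha(q)<\alpha(z)<\beta(z)<\beta(q)$. By~\eqref{eq:r} and~\eqref{eq:par},
\[ r(q,z)\le2\mu(\beta(q)-\beta(z))\le\gamma(\beta(q)-\beta(z)). \]
So (I3) holds at $z$, and in particular $E\le C\alpha(p)$. Since $\beta(z)$ and the new $D$ exceed $\alpha(p)$, (I1) and (I2) follow.

\textbf{Case (d):} Suppose that we move to $z$. Then $E$ grows by at most $\mu(\beta(z)-\beta(q))$. This preserves (I1) and gives $E\le CD+mX+\mu Y$, which implies (I2) because $D$ does not decrease. Since $Y\le\kappa X$,
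\[ E+\gamma(Y-X)\le CD+\bigl(m+\mu\kappa+\gamma(\kappa-1)\bigr)X=CD+(m+2\mu\kappa+\lambda)X=C\alpha(p), \]
which is (I3).

Suppose that we move to $p$. The crossing bound gives $E\le C\alpha(p)$, the mirror image of (I1). That of (I3) follows because $\beta(z)>\alpha(p)$. That of (I2) follows from
\[ CD+m'Y+\lambda X\ge CD+(m'\kappa+\lambda)X=C\alpha(p). \]

\textbf{Case (e):} By the crossing bound, (I1) or its mirror image holds at the lower endpoint. By symmetry, let the chain descend on the right of $st$. Both $\beta$ and $d$ increase along it, so~\eqref{eq:r} preserves (I1). If the chain reaches $t$, then $E\le C\beta(t)=C\sigma$. Otherwise the next crossing edge $p'q'$ has $d(p')>\beta(p')>\beta(q')$, and the restart applies.

Finally, suppose that we move from $q$ to $z=t$. If $q$ is higher than $p$, the move has no excess and $E\le C\beta(q)<C\sigma$. Otherwise the computation of Case (c) gives $E\le C\alpha(p)<C\sigma$.
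\end{proof}

\subsection{Negative Routing without Memory}
The algorithm above may leave a vertex by Case (c) and return to it later on a chain. It needs its memory to tell the two visits apart. We avoid this by changing sides earlier, which does not affect the worst-case ratio.

In this section we replace the constants. Let $x=\lambda-\frac12$, so that $|x|<\frac12$, and put
\[ C=\tfrac92+3x^2,\qquad m=2+\tfrac74x,\qquad m'=2-\tfrac74x,\qquad K=C-m-\lambda=2-\tfrac{11}4x+3x^2 . \]
The mirror image replaces $x$ by $-x$. We have $K\ge2-\frac{121}{192}>\frac43$, and
\begin{equation}\label{eq:par2}
 C-m-\mu\ge1,\qquad (m'-2\mu)K\ge2\mu m,\qquad (C-m'-\lambda)K\ge m .
\end{equation}
Indeed, $C-m-\mu=2-\frac34x+3x^2$. In the second inequality the left side is at least $2-\frac94x-\frac{11}{16}x^2$, and the right side is $2-\frac94x-\frac72x^2$. In the third the left side is at least $\frac43(2+\frac34x)\ge2+\frac74x$.

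We change two of the five cases.
\begin{enumerate}
\item[(c$'$)] In the situation of (c), move to $p$, with crossing edge $pz$.
\item[(d$'$)] In the situation of (d), let $\delta=(d(z)-D)^+$. Move to $z$ if
\begin{equation}\label{eq:rule}
 \delta<X\quad\text{and}\quad\bigl(Y\le X\ \text{ or }\ 2\mu Y+\delta\le KX\bigr),
\end{equation}
and to $p$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:modified}
The modified algorithm travels at most $\frac{11}{\sqrt3}|st|$. In Case (c$'$), the vertex $z$ lies in the lower-left cone of $q$ and $\alpha(z)>d(q)$.
\end{lemma}
\begin{proof}
We keep (I1) and (I2), with the new constants, and replace (I3) by
\begin{gather}
 \text{if }\beta(q)>\alpha(p)\text{, then }E+r(q,p)\le C\alpha(p),\tag{I3$'$}\\
 d(q)<\alpha(p).\tag{I4}
\end{gather}
Both hold whenever $\beta(q)\le\alpha(p)$. So the first step and the restart work as before.

The crossing bound also remains valid. If $\beta(q)>\alpha(p)$ it is (I3$'$). Otherwise $Y_q\le X$ and $r(q,p)\le X$, so (I2) and~\eqref{eq:par2} give $E+r(q,p)\le CD+(m+\mu+1)X\le C\alpha(p)$. Cases (b) and (e) are therefore unchanged.

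\textbf{Case (a):} Only (I3$'$) needs checking. If its hypothesis holds for $zq$, then it held for $pq$, and
\[ r(q,z)\le r(q,p)+r(p,z)\le r(q,p)+\lambda(\alpha(z)-\alpha(p)). \]

\textbf{Case (c$'$):} We have $\beta(q)>\alpha(p)$, so (I3$'$) gives $E\le C\alpha(p)$ after the move. Since $d(z)>\alpha(z)>\alpha(p)$, the mirror image of the restart applies. By (I4), $d(z)>\alpha(z)>d(q)$. As $\beta(z)<\beta(q)$, the vertex $z$ lies in the lower-left cone of $q$.

\textbf{Case (d$'$):} Suppose that we move to $z$. As before, (I1) and (I2) are preserved and $E\le CD+mX+\mu Y$. The condition $\delta<X$ gives (I4). By~\eqref{eq:r}, $r(z,p)=\mu Y+\lambda X+\delta$. So if $Y>X$, then~\eqref{eq:rule} gives
\[ E+r(z,p)\le CD+(m+\lambda+K)X=C\alpha(p), \]
which is (I3$'$).

Suppose that we move to $p$. Then $Y>X$: either this is part of the failure of~\eqref{eq:rule}, or $\delta\ge X$ and $Y>\delta$ because $z$ is right of $st$. So the mirror images of (I3$'$) and (I4) hold, and the crossing bound gives that of (I1). The new value of $D$ is $D+\delta$, so it remains to show that
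\[ E\le CD+\lambda X+m'Y+(C-m'-\lambda)\delta . \]
If $\delta\ge X$, the right side is at least $C\alpha(p)$ and we are done. Otherwise $KX<2\mu Y+\delta$, and~\eqref{eq:par2} gives
\[ mX\le(m'-2\mu)Y+(C-m'-\lambda)\delta . \]
The required bound follows, since (I2) and $r(q,p)\le\mu Y+\lambda X$ imply $E\le CD+mX+2\mu Y+\lambda X$ after the move.

For the last move, from $q$ to $z=t$, the case where $q$ is higher is unchanged. If $p$ is higher, then $\alpha(p)<\sigma<\beta(q)$ and $r(p,t)=0$, so (I3$'$) gives $E+r(q,t)\le C\alpha(p)<C\sigma$.

Thus the ratio is at most $(\frac{11}2+3x^2)/\sqrt{\frac34+x^2}$. This is at most $11/\sqrt3$, because $33x^2+9x^4\le\frac{121}3x^2$.
\end{proof}

\noindent\textbf{Routing Algorithm without Memory}\\
If $t$ is a neighbor of the current vertex $u$, move to $t$. Otherwise, if $u=s$, take the first step. Otherwise, suppose that $u$ is right of $st$ (the other side is the mirror image) and apply the first rule that fits.
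\begin{enumerate}
\item Suppose that $u$ has a crossing edge and that its last one, $up$, goes down. Let $uz$ be the first downward edge of $G$ counterclockwise from $up$. If it exists, $\alpha(z)<\alpha(p)$, and~\eqref{eq:rule} holds with $D=d(p)$, move to $z$. Otherwise move to $p$.
\item If $u$ has an edge in its lower-left cone, follow the last crossing edge of $u$.
\item Follow the first edge counterclockwise from the lower-left cone of $u$.
\end{enumerate}

\begin{theorem}\label{thm:memoryless}
There is a deterministic 1-local 0-memory algorithm that routes between any two visible vertices of the constrained half-$\Theta_6$-graph with routing ratio $11/\sqrt3$. This ratio is optimal.
\end{theorem}
\begin{proof}
If $t$ lies in a positive cone of $s$, we use the 1-local 0-memory algorithm of~\cite[Theorem~2]{Source}, which travels at most $2|st|$. Otherwise we show that the three rules make the same moves as the modified algorithm. Moving to $t$ as soon as it is a neighbor can only shorten the path, so Lemma~\ref{lem:modified} then gives the upper bound.

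By Lemma~\ref{lem:next}, the depth of the higher endpoint never decreases from one crossing edge to the next. There are three ways in which the modified algorithm leaves a vertex $u$ right of $st$ for a vertex other than $t$.

First, $u$ may be the higher endpoint of the current crossing edge, in Case (d$'$) or (e). All later crossing edges lie strictly below $u$. So the current edge is the last one at $u$, and Rule 1 makes the same choice, by the test in Lemma~\ref{lem:next}.

Second, we may be in Case (c$'$) with $u=q$. By Lemma~\ref{lem:modified}, $u$ has the edge $uz$ in its lower-left cone and $\alpha(z)>d(u)$. We claim that all later right endpoints are lower than $u$. As long as the left endpoint is the higher one and the faces are triangles, the right endpoint is only replaced by a vertex with larger $\alpha$, so its depth exceeds $\alpha(z)$. Once this stops, the higher endpoint is lower than $u$, and it stays so. Hence the current edge is the last crossing edge at $u$. It goes up, so Rule 2 applies and follows it.

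Third, we may follow a chain edge from $u$ that does not cross $st$. All later crossing edges lie strictly below $u$, and every earlier one at $u$ goes up. Since $u$ has no edge in its lower-left cone, Rule 3 applies and follows the chain.

Optimality is Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusion}
The optimal deterministic routing ratio between visible vertices of the constrained half-$\Theta_6$-graph is $11/\sqrt3$. It is attained with 1-local information and no memory, and neither memory nor a larger fixed neighborhood improves it. With constant memory, the optimal ratio for negative routing in direction $\lambda$ is exactly $R(\lambda)$.

Our algorithm without memory is optimal in the worst case, but we have not shown that it attains $R(\lambda)$ in every direction. We do not know whether any algorithm without memory does. Our lower bound also relies on the algorithm being deterministic. Randomization helps when searching on a line~\cite{BN}, so it would be interesting to find the optimal randomized ratio.

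\begin{thebibliography}{99}
\bibitem{BCR} R.~A. Baeza-Yates, J.~C. Culberson, and G.~J.~E. Rawlins. Searching in the plane. \emph{Information and Computation}, 106(2):234--252, 1993.
\bibitem{BN} A.~Beck and D.~J. Newman. Yet more on the linear search problem. \emph{Israel Journal of Mathematics}, 8:419--429, 1970.
\bibitem{BGHI} N.~Bonichon, C.~Gavoille, N.~Hanusse, and D.~Ilcinkas. Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces. In \emph{Proc.\ WG}, 2010.
\bibitem{Tight} P.~Bose, J.-L. De~Carufel, P.~Morin, A.~van Renssen, and S.~Verdonschot. Towards tight bounds on theta-graphs. arXiv:1404.6233.
\bibitem{Source} P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot. Competitive local routing with constraints. arXiv:1412.0760.
\bibitem{Spanner} P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot. On plane constrained bounded-degree spanners. arXiv:1704.03596.
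\bibitem{Unconstrained} P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot. Optimal local routing on Delaunay triangulations defined by empty equilateral triangles. \emph{SIAM Journal on Computing}, 44(6), 2015. arXiv:1409.6397.
\bibitem{NonVisible} P.~Bose, M.~Korman, A.~van Renssen, and S.~Verdonschot. Constrained routing between non-visible vertices. arXiv:1710.08060.
\bibitem{Visibility} P.~Bose, M.~Korman, A.~van Renssen, and S.~Verdonschot. Routing on the visibility graph. arXiv:1803.02979.
\bibitem{Chew} L.~P. Chew. There are planar graphs almost as good as the complete graph. \emph{Journal of Computer and System Sciences}, 39(2):205--219, 1989.
\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Shortest paths without a map. \emph{Theoretical Computer Science}, 84(1):127--150, 1991.
\end{thebibliography}

\end{document}
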